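\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\DeclareMathOperator{\noconj}{NoConj}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}

\title{Almost-positive $c$-curvature of nearly spherical surfaces
via the index form\footnote{{\it Mathematics Subject Classification}:
53C21, 49N60; {\it Keywords}: optimal transport, $c$-curvature,
index form, nearly spherical surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Delano\"e and Ge that a closed
surface whose Gauss curvature is $C^2$ close to $1$ is almost-positively
$c$-curved. One test field, inserted in the index form, bounds the
$c$-curvature from below all the way from the origin to the first conjugate
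point. No cases are distinguished, and closeness within $1/30$ suffices.
\end{abstract}

\section{Introduction and main results}

The regularity of optimal transport maps depends on the sign of a
fourth-order expression in the cost function $c$. This expression was found
by Ma, Trudinger and Wang \cite{mtw}, and Loeper \cite{loe} showed that a
sign condition on it is necessary. Kim and McCann recognized it as a
curvature \cite{km1} and proved that, for $c=\frac12d^2$ on the round sphere,
it is \emph{almost positive} \cite{km2}. Perturbations of the sphere were
studied by Figalli and Rifford \cite{fr} and by Figalli, Rifford and Villani
\cite{frv}. Delano\"e and Ge \cite{dg} proved that almost-positivity persists
on surfaces with Gauss curvature $C^2$ close to $1$. Later, Du and Li
\cite{dl} gave an explicit condition on the Gauss curvature which implies the
Ma--Trudinger--Wang condition, and Ge and Ye \cite{gy} treated locally nearly
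spherical manifolds of any dimension. The purpose of this note is to give a
simple proof of the theorem of \cite{dg}.

We begin with the definitions. A \emph{surface} $(S,g)$ is a smooth, closed,
connected Riemannian $2$-manifold; its Gauss curvature is denoted by $K$. Let
$\noconj$ be the open set of those $(m,V)\in TS$ for which the geodesic
$t\in[0,1]\mapsto\exp_m(tV)$ carries no point conjugate to $m$. Given such a
pair, the implicit function theorem extends $V$ to a vector field
$\widetilde V$ near $m$ with $\exp_x\widetilde V(x)=\exp_mV$. Before the cut
locus, $\frac12|\widetilde V(x)|^2$ is the cost $c(x,\exp_mV)$. For
$\xi,\nu\in T_mS$, put
\[
A(m,V)(\xi)=\nabla d\bigl(\tfrac12|\widetilde V|^2\bigr)_m(\xi,\xi),\qquad
\cC(m,V)(\xi,\nu)=-\frac{d^2}{d\lambda^2}\Big|_{\lambda=0}
A(m,V+\lambda\nu)(\xi).
\]
The second quantity is the \emph{$c$-curvature}.

\begin{Definition}
The surface $S$ is almost-positively $c$-curved (APCC) if, for all
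$(m,V)\in\noconj$ and all non-zero $\xi,\nu\in T_mS$, one has
$\cC(m,V)(\xi,\nu)\geq0$, with equality exactly when $V,\xi,\nu$ span a line.
\end{Definition}

Write $|f|_{C^2(S)}=\sup|f|+\sup|df|+\sup|\nabla df|$.

\begin{Theorem}\label{th1}
A surface with $\min_SK=1$ and $|K-1|_{C^2(S)}\leq\frac1{30}$ is APCC.
\end{Theorem}

This follows from a quantitative statement, in which $a\wedge b$ denotes the
determinant of $a,b\in T_mS$ in an orthonormal basis.

\begin{Theorem}\label{th2}
Let $S$ be a surface with $\min_SK=1$ and $|K-1|_{C^2(S)}\leq\frac1{30}$.
For all $(m,V)\in\noconj$ and all unit vectors $\xi,\nu\in T_mS$,
\[
\cC(m,V)(\xi,\nu)\geq10^{-4}\cA_2,\quad\text{where}\quad
\cA_2=(\xi\wedge\nu)^2+(V\wedge\xi)^2+(V\wedge\nu)^2 .
\]
\end{Theorem}

These are Theorems 1 and 2 of \cite{dg}, where the universal constants
obtained are $1.8\times10^{-69}$ in place of $1/30$ and $3.21\times10^{-9}$
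in place of $10^{-4}$. The proof given there computes $\cC$ exactly and
perturbs from constant curvature. Since $\cC$ degenerates at $V=0$ and blows
up at conjugacy, it requires separate arguments for three ranges of $|V|$,
with subcases according to $\xi$ and $\nu$.

Here we do not compute $\cC$, even on the sphere. The Hessian $A$ is a
minimum of the index form. Hence any family of competitors passing through
the minimizer gives an upper barrier for $A$, and so a lower bound for $\cC$
(Section~\ref{s2}). This bound is an integral with no denominators. The only
perturbative input it needs is an estimate on two derivatives of
$K\circ\exp_m$ (Section~\ref{s3}, proved in Appendix~\ref{app}). One choice
of competitors reduces the integrand to a positive definite form in two
variables (Section~\ref{s4}), and an integration by parts recovers $\cA_2$
(Section~\ref{s5}).

We quote only textbook facts about Jacobi fields \cite{ce,dc}, stated where
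they are used. Estimating the Hessian of $d^2$ by trial fields in the index
form is a classical device. In optimal transport it occurs in
\cite[Proposition 2.5]{cms}, and recently in \cite{oai}, where trial fields
with fixed components in parallel frames are used to draw consequences from
the Ma--Trudinger--Wang condition. Exact expressions of $\cC$ through Jacobi
fields appear in \cite{dg,frv,lm}. What we add is the use of trial fields to
bound $\cC$ itself, together with the choice (\ref{Z}).

\section{A lower bound for the $c$-curvature}\label{s2}

Fix $(m,V)\in\noconj$ and unit vectors $\xi,\nu\in T_mS$; the value $V=0$ is
allowed. Abbreviate $\cC=\cC(m,V)(\xi,\nu)$ and set
\[
r=|V|,\qquad V_\lambda=V+\lambda\nu,\qquad
k(\lambda,t)=K\bigl(\exp_m(tV_\lambda)\bigr).
\]
Dots and primes denote derivatives in $t$ and $\lambda$ respectively. When
$\lambda$ is not displayed, it is set to $0$ after differentiation. Orient
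$T_mS$ and let $a^\perp$ be the rotation of $a$ by $\pi/2$, so that
$a\wedge b=g(a^\perp,b)$ and $a\wedge b^\perp=g(a,b)$.

\subsection{General case}

By parallel transport, we regard vector fields along
$t\mapsto\exp_m(tV_\lambda)$ as maps $Y:[0,1]\to T_mS$. The index form and
the Jacobi equation then read
\begin{gather}
I_\lambda(Y)=\int_0^1\Bigl(|\dot Y|^2-k(\lambda,t)\,(V_\lambda\wedge Y)^2
\Bigr)dt,\label{index}\\
\ddot Y+k(\lambda,t)\,(V_\lambda\wedge Y)\,V_\lambda^\perp=0.\label{jacobi}
\end{gather}
For small $\lambda$ we have $(m,V_\lambda)\in\noconj$, and
\begin{equation}\label{min}
A(m,V_\lambda)(\xi)=\min\{I_\lambda(Y):\ Y(0)=\xi,\ Y(1)=0\}.
\end{equation}
Indeed, move $m$ along the geodesic with velocity $\xi$, keeping the other
endpoint fixed. By the second variation formula for the energy,
$A(m,V_\lambda)(\xi)$ is the value of $I_\lambda$ on the Jacobi field with
boundary values $\xi$ and $0$. By the index lemma, in the absence of
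conjugate points a Jacobi field minimizes the index form among fields with
the same boundary values.

Let $X$ be this Jacobi field for $\lambda=0$, and let $p=V\wedge X$. Thus
\begin{equation}\label{X}
X(0)=\xi,\quad X(1)=0,\qquad \ddot X=-kp\,V^\perp,\qquad \ddot p=-kr^2p .
\end{equation}

\begin{Proposition}\label{p1}
Let $Z:[0,1]\to T_mS$ be smooth with $Z(0)=Z(1)=0$, and put
$q=\nu\wedge X+V\wedge Z$. Then
\begin{equation}\label{lower}
\cC\geq\int_0^1\Bigl(2kq^2+4kp\,(\nu\wedge Z)-2|\dot Z|^2
+4k'pq+k''p^2\Bigr)dt .
\end{equation}
\end{Proposition}

\begin{proof}
By (\ref{min}), the smooth function
$\lambda\mapsto I_\lambda(X+\lambda Z)-A(m,V_\lambda)(\xi)$ is non-negative
and vanishes at $0$. Its second derivative at $0$ is therefore non-negative,
that is,
\[
\cC\geq-\frac{d^2}{d\lambda^2}\Big|_{\lambda=0}I_\lambda(X+\lambda Z).
\]
Now insert
$V_\lambda\wedge(X+\lambda Z)=p+\lambda q+\lambda^2\,\nu\wedge Z$
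in (\ref{index}) and differentiate.
\end{proof}

\subsection{Constant curvature case}

The following observation only motivates our choice of $Z$. If $K\equiv1$,
then $Z=0$ gives $\cC\geq2\int_0^1(\nu\wedge X)^2dt$, which already shows the
non-negativity proved in \cite{km2}. However, this bound vanishes when
$\xi=\nu$ is orthogonal to $V$. To gain room for a perturbation, we will use
the term of (\ref{lower}) containing $p\,(\nu\wedge Z)$, taking $Z$ small and
directed along $p\,\nu^\perp$.

\section{The perturbative tool}\label{s3}

From now on, $K\geq1$ and $\varepsilon:=|K-1|_{C^2(S)}\leq\frac1{30}$. By
Sturm comparison, every geodesic of length $\pi$ carries a point conjugate to
its origin. Hence
\begin{equation}\label{basic}
k\geq1,\qquad r^2\leq\pi^2<10,\qquad kr\leq\tfrac{31}{30}\pi<\tfrac{10}3 .
\end{equation}

\begin{Lemma}\label{l1}
For $t\in[0,1]$, we have $|k'|\leq\varepsilon t$ and
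$|k''|\leq3\varepsilon t^2$.
\end{Lemma}

Similar bounds, without the powers of $t$, are a step in
\cite[Appendix A]{dg}. A full proof is given in Appendix~\ref{app}.

\section{Choice of the test field}\label{s4}

We take
\begin{equation}\label{Z}
Z=\tfrac1{14}\,t^2p\;\nu^\perp,
\end{equation}
which vanishes at both ends because $p(1)=0$. Let $q$ be as in
Proposition~\ref{p1}, let $y=tp$, and write $\|\cdot\|$ for the norm of
$L^2(0,1)$. The weight $t^2$ in (\ref{Z}) is chosen so that every term of
(\ref{lower}) is controlled by $q$ and $y$.

\begin{Proposition}\label{p2}
We have $\cC\geq\|q\|^2+\frac1{27}\|y\|^2$.
\end{Proposition}

\begin{proof}
Start from the identity
$\bigl(\frac d{dt}(t^2p)\bigr)^2=4t^2p^2+\dot p\,\frac d{dt}(t^4p)$ and
integrate its last term by parts. Since $t^4p$ vanishes at both ends,
(\ref{X}) and (\ref{basic}) give
\[
2\int_0^1|\dot Z|^2dt=\frac2{14^2}\int_0^1(4+kr^2t^2)\,y^2dt
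\leq\frac17\int_0^1ky^2dt .
\]
On the other hand, $4kp\,(\nu\wedge Z)=\frac27ky^2$. By Lemma~\ref{l1},
\[
|4k'pq+k''p^2|\leq4\varepsilon|yq|+3\varepsilon y^2
\leq q^2+(4\varepsilon^2+3\varepsilon)\,y^2 .
\]
As $k\geq1$, inequality (\ref{lower}) yields
\[
\cC\geq\|q\|^2+\bigl(\tfrac17-3\varepsilon-4\varepsilon^2\bigr)\|y\|^2,
\]
and the last coefficient is at least
$\frac17-\frac1{10}-\frac1{225}>\frac1{27}$.
\end{proof}

\section{Proof of the theorems}\label{s5}

\begin{proof}[Proof of Theorem \ref{th2}]
Two integrations by parts and (\ref{X}) give
\[
\xi=\int_0^1\bigl(6tX+(t-t^3)\ddot X\bigr)dt
=\int_0^1\bigl(6tX-(1-t^2)\,ky\,V^\perp\bigr)dt .
\]
Take the wedge product with $V$ and with $\nu$. Since
$\nu\wedge X=q-\frac1{14}\,g(V,\nu)\,ty$, we obtain
\begin{align*}
V\wedge\xi&=\int_0^1\bigl(6-(1-t^2)kr^2\bigr)\,y\,dt,\\
\nu\wedge\xi&=\int_0^16t\,q\,dt
-\int_0^1g(V,\nu)\bigl(\tfrac37t^2+(1-t^2)k\bigr)\,y\,dt .
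\end{align*}
By (\ref{basic}) we have $kr^2<12$, so the coefficient of $y$ in the first
line has absolute value at most $6$. In the second line, it has absolute
value at most $kr<\sqrt{12}$, while $\|6t\|=\sqrt{12}$. The Cauchy--Schwarz
inequality and Proposition~\ref{p2} now give
\begin{align*}
(V\wedge\xi)^2&\leq36\,\|y\|^2\leq972\,\cC,\\
(\xi\wedge\nu)^2&\leq12\bigl(\|q\|+\|y\|\bigr)^2
\leq12\cdot28\,\bigl(\|q\|^2+\tfrac1{27}\|y\|^2\bigr)\leq336\,\cC .
\end{align*}
Finally, the decomposition $\nu=g(\xi,\nu)\,\xi+(\xi\wedge\nu)\,\xi^\perp$
shows that $|V\wedge\nu|\leq|V\wedge\xi|+r\,|\xi\wedge\nu|$. Since $r^2<10$,
\[
\cA_2\leq3\,(V\wedge\xi)^2+21\,(\xi\wedge\nu)^2\leq9972\,\cC\leq10^4\,\cC .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Since $\cC$ is quadratic in each of $\xi$ and $\nu$, we may take them to be
unit vectors. If $V,\xi,\nu$ span the plane, then $\cA_2>0$, so $\cC>0$ by
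Theorem~\ref{th2}. If they span a line, then $(1-t)\xi$ solves (\ref{jacobi})
for every $\lambda$. In that case $A(m,V_\lambda)(\xi)=|\xi|^2$ is constant
for small $\lambda$, and $\cC=0$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{l1}}\label{app}

Let $\gamma(\lambda,t)=\exp_m(tV_\lambda)$ and $J=\partial_\lambda\gamma$.
By the chain rule,
\[
k'=dK(J),\qquad k''=\nabla dK(J,J)+dK(\nabla_\lambda J).
\]
Since $\sup|dK|+\sup|\nabla dK|\leq\varepsilon$, it suffices to prove that
$|J|\leq t$ and $|\nabla_\lambda J|\leq3t^2$ at $\lambda=0$.

\subsection{Estimate of order 1}

We use Rauch's comparison in the following form: a Jacobi field $Y$ along
$\gamma(0,\cdot)$ with $Y(\tau)=0$ satisfies
\begin{equation}\label{rauch}
|Y(t)|\leq(t-\tau)\,|\dot Y(\tau)|\qquad(0\leq\tau\leq t\leq1).
\end{equation}
To recall why, assume $V\neq0$, since otherwise $Y$ is affine. The tangential
component of $Y$ is affine. The normal component $f$ solves
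$\ddot f=-kr^2f$. Unless $f\equiv0$, it has no zero in $(\tau,1]$, for
otherwise Sturm's separation theorem would produce a point conjugate to $m$.
So $|f|$ is concave on $[\tau,1]$, and (\ref{rauch}) follows.

The field $J$ is a Jacobi field with initial value $0$ and initial derivative
$\nu$. Hence $|J|\leq t$, and $|k'|\leq\varepsilon t$.

\subsection{Estimate of order 2}

Let $P(\lambda,t):T_mS\to T_{\gamma(\lambda,t)}S$ be the parallel transport
along $\gamma(\lambda,\cdot)$, and write $J=Pj$. Then
\[
\nabla_\lambda J=Pj'+(\nabla_\lambda P)j,
\]
where $(\nabla_\lambda P)e:=\nabla_\lambda(Pe)$ for fixed $e\in T_mS$.

For each $\lambda$, the map $j$ solves (\ref{jacobi}) with the initial data
$(0,\nu)$. Differentiating in $\lambda$, we find that $j'$ has zero initial
data and solves $\ddot Y+k\,(V\wedge Y)V^\perp=F$, where
\[
F=-k'(V\wedge j)V^\perp-k\,(\nu\wedge j)V^\perp-k\,(V\wedge j)\,\nu^\perp .
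\]
By the estimate of order 1 and (\ref{basic}),
$|F|\leq(\varepsilon r^2+2kr)\,t\leq7t$. Duhamel's formula and (\ref{rauch})
give
\[
|j'(t)|\leq\int_0^t(t-\tau)\,|F(\tau)|\,d\tau\leq\tfrac76\,t^3 .
\]

Next, $\nabla_\lambda(Pe)$ vanishes at $t=0$. Since $\nabla_t(Pe)=0$, we
have, with $R$ the curvature tensor,
\[
|\nabla_t\nabla_\lambda(Pe)|=|R(\dot\gamma,J)Pe|\leq kr\,t\,|e|
\leq\tfrac{10}3\,t\,|e| .
\]
Integrating in $t$ gives $|(\nabla_\lambda P)e|\leq\frac53t^2|e|$. Altogether,
$|\nabla_\lambda J|\leq\bigl(\frac76+\frac53\bigr)t^3\leq3t^2$, as required.
\qed

\end{document}
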